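\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\triv}{\underline{\mathbb C}}
\newcommand{\Sq}{\operatorname{Sq}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\title[An elementary count of rank $n$ bundles on $\mathbb CP^{n+1}$]{An elementary count of complex rank $n$ vector bundles on $\mathbb CP^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Opie's theorem, which counts the complex rank $n$ topological vector bundles on $\mathbb CP^{n+1}$ with given Chern classes and, when there are two, decides whether one extends to $\mathbb CP^{n+2}$. The proof rests on two direct computations with sections of a sphere bundle. It uses no Postnikov towers, spectral sequences, or tables of unstable homotopy groups of unitary groups.
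\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Complex topological vector bundles of rank $m$ on $\CP^m$ are classified by $K$-theory. They are determined by their Chern classes, and the Chern classes that occur are those satisfying a system of congruences, the Schwarzenberger condition $S_m$. In lower rank, Chern classes need not determine the bundle. The first case to consider is the following.

\begin{q}\label{q:main}
How many rank $n$ bundles on $\CP^{n+1}$ share a given list of Chern classes?
\end{q}

Atiyah and Rees answered this for $n=2$ \cite{AR}, and Yang for $n=3$ \cite{Yang}. Hu answered it for all $n\geq 2$ when the Chern classes vanish \cite{Hu}. The general answer is due to Opie \cite{Opie}. The purpose of this paper is to give a simpler proof of it.

\begin{defn}
For $\vec a=(a_1,\ldots,a_n)\in\Z^n$, the number $\phi(n,\vec a)$ counts, up to isomorphism, the rank $n$ bundles on $\CP^{n+1}$ whose list of Chern classes is $\vec a$.
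\end{defn}

\begin{thm}[{Opie \cite[Theorem 1.3]{Opie}}]\label{main}
The following hold for all $n\geq1$ and $\vec a\in\Z^n$.
\begin{enumerate}
\item[(i)] The number $\phi(n,\vec a)$ is positive exactly when $(a_1,\ldots,a_n,0)$ satisfies $S_{n+1}$.
\item[(ii)] In that case $\phi(n,\vec a)=2$ if $n$ and $a_1$ are both even, and $\phi(n,\vec a)=1$ otherwise.
\item[(iii)] If $\phi(n,\vec a)=2$, then the two bundles do not both extend to $\CP^{n+2}$. One of them extends if and only if $(a_1,\ldots,a_n,0,0)$ satisfies $S_{n+2}$.
\end{enumerate}
\end{thm}

\begin{rmk}
The conditions $S_m$ are written out in Appendix~\ref{app}.
\end{rmk}

Here is the idea. Given a rank $n$ bundle $V$ on $\CP^{n+1}$, the sphere bundle of $V\oplus\triv$ has at most two sections up to homotopy. Their orthogonal complements, $V$ and $V'$, are the only bundles with the Chern classes of $V$. If $n+a_1$ is odd, a change of affine chart shows that the two sections are homotopic. Tensoring with a line bundle reduces the case where $n$ and $a_1$ are both odd to this one. If $n$ and $a_1$ are both even, then $V$ and $V'$ have different pullbacks to $S^{2n+3}$. These pullbacks are the obstructions to extending over $\CP^{n+2}$, so one computation gives both the count and part (iii).

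\subsection{Other related work}

The only earlier proof of the whole theorem that we know of is the one in \cite{Opie}; the recent work of Hu and Opie on corank two \cite{HO} takes the theorem as an input. In \cite{Opie}, part (ii) is obtained from the Postnikov tower of $BU(n)$, the Moore--Postnikov tower of $BU(n)\to BU$, and a comparison of Serre spectral sequences. Part (iii) is a separate argument. It uses tables of homotopy groups of unitary groups, Weiss calculus, an Adams spectral sequence, and a Whitehead product formula of Switzer \cite{Switzer}, and it refers to \cite{AR} for $n=2$. None of these inputs is needed here.

Several ideas below come from earlier work. We follow \cite[Section 4]{Opie} in deducing (iii) from a formula for the difference of the two extension obstructions. That formula, our Lemma~\ref{lem:difference}, is derived there by Switzer's method. We prove it directly, and observe that it also supplies the lower bound in (ii). Lemma~\ref{lem:kernel} is a classical fact about unitary groups (see \cite{Kervaire}), for which we include a short proof. Part (i) is proved in the usual way.

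Counting bundles by counting sections is also classical; see \cite{JT}. The change of chart in Section~\ref{sec:charts} is an explicit, twisted version of a familiar argument: on a non-spin manifold, sliding a framed circle across a surface can change its framing. This goes back to the classification of maps to spheres by Pontryagin and Steenrod \cite{Pontryagin,Steenrod}; see \cite{Konstantis} for a treatment by framed circles that includes sections of vector bundles.

\subsection{Outline}

Section~\ref{sec:sections} constructs $V'$ and shows that $\phi(n,\vec a)\leq 2$. Section~\ref{sec:charts} proves (ii) when $n$ or $a_1$ is odd. Section~\ref{sec:hopf} proves the remaining case of (ii) together with (iii). Appendix~\ref{app}, which is independent of these sections, recalls the stable classification and proves (i).

\subsection{Notation and conventions}

\begin{itemize}
\item Vector bundles are complex and carry Hermitian metrics. Trivializations are unitary, and $\triv$ is the trivial line bundle.
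\item Chern classes on $\CP^m$ are regarded as integers using the powers of $t=c_1(\mathcal O(1))$.
\item The degree of a loop in $U(n)$ is the winding number of its determinant. A clutching loop for a bundle on $\CP^1$ has degree $\pm c_1$.
\item $N^+$ is the one-point compactification of $N$, based at $\infty$.
\item We put $X=\CP^{n+1}$, with homogeneous coordinates $[z_0:z_1:w]$, where $w\in\C^n$. The affine charts $X_0=\{[1:y:w]\}$ and $X_1=\{[y:1:w]\}$ are copies of $\C\times\C^n$, and $\ell$ is the line $\{w=0\}$.
\item $h\colon S^{2n+3}\to X$ is the Hopf map, and $q\colon X\to X_0^+=S^{2n+2}$ collapses $X\setminus X_0=\CP^n$.
\end{itemize}

We use three standard facts about spheres; see \cite{Pontryagin,Toda} for the first two and \cite[Section 4.L]{Hatcher} for the third.
\begin{enumerate}
\item[(F1)] For $d\geq3$, the groups $\pi_{d+1}S^d$ and $\pi_{d+2}S^d$ have order two, with generators $\eta$ and $\eta^2=\eta\circ\eta$.
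\item[(F2)] The map $\pi_1U(n)\to\pi_1SO(2n+1)=\Z/2$ is the degree modulo $2$, and the $J$-homomorphism $\pi_1SO(2n+1)\to\pi_{2n+2}S^{2n+1}$ is an isomorphism. Explicitly, for a loop $A\colon S^1\to U(n)$, define
\[
J_A\colon(\C\times\C^n)^+\to(\R\times\C^n)^+,\qquad J_A(y,w)=\bigl(\log|y|,\ A(y/|y|)\,w\bigr),
\]
with value $\infty$ when $y=0$. This is the Pontryagin--Thom map of the unit circle, with its standard framing twisted by $A$. It is essential if and only if $\deg A$ is odd.
\item[(F3)] If $n$ is even, then $q\circ h\simeq\eta$. Indeed, the mapping cone of $q\circ h$ is $\CP^{n+2}/\CP^n$, and $\Sq^2t^{n+1}=(n+1)t^{n+2}\neq0$.
\end{enumerate}

\section{The sphere bundle of $V\oplus\triv$}\label{sec:sections}

Let $V$ be a rank $n$ bundle on a compact manifold $M$. Stereographic projection from $(0,1)$ identifies the unit sphere $S^{2n+1}\subset\C^n\oplus\C$ with $(\R\times\C^n)^+$, compatibly with the action of $U(n)$. So the unit sphere bundle $S(V\oplus\triv)$ is the fiberwise one-point compactification of $\R\oplus V$.

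A section $s$ of $S(V\oplus\triv)$ has an orthogonal complement $s^\perp\subset V\oplus\triv$. This is a rank $n$ bundle with the same Chern classes as $V$. Homotopic sections have isomorphic complements, and the complement of the constant section $\infty=(0,1)$ is $V$.

\begin{const}\label{const}
Let $N\subset M$ be open and choose a trivialization of $V|_N$. The sections that equal $\infty$ outside $N$ then correspond to based maps
\[
f\colon N^+\to(\R\times\C^n)^+=S^{2n+1},
\]
and based homotopies of $f$ give homotopies of sections. Changing the trivialization by $g\colon N\to U(n)$ replaces $f$ by the pointwise product $g\cdot f$. Since rotations preserve norms, $g\cdot f$ is a continuous based map for every $g\colon N\to SO(2n+1)$, and its homotopy class depends only on those of $f$ and $g$.
\end{const}

For the rest of the paper, $V$ is a rank $n$ bundle on $X=\CP^{n+1}$ with Chern classes $\vec a$, trivialized over each of $X_0$ and $X_1$.

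\begin{defn}
Let $s_\eta$ be the section of $S(V\oplus\triv)$ that equals $\infty$ outside $X_0$ and is given on $X_0$ by $\eta\colon X_0^+\to S^{2n+1}$. Set $V'=s_\eta^\perp$.
\end{defn}

\begin{prop}\label{prop:bound}
Every rank $n$ bundle $W$ on $X$ with Chern classes $\vec a$ is isomorphic to $V$ or to $V'$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:stable}(a), $W\oplus\triv\cong V\oplus\triv$. Hence $W\cong s^\perp$ for some section $s$ of $S(V\oplus\triv)$. The fiber $S^{2n+1}$ is $2n$-connected, so $s$ is homotopic to $\infty$ over the $2n$-dimensional subcomplex $X\setminus X_0$. Extending this homotopy over $X$, we may assume that $s=\infty$ outside $X_0$. Then $s$ is given by an element of $\pi_{2n+2}S^{2n+1}=\{0,\eta\}$, so it is homotopic to $\infty$ or to $s_\eta$.
\end{proof}

\section{Changing the affine chart}\label{sec:charts}

We exhibit a section that represents $0$ in the chart $X_1$ and represents $(n+a_1)\eta$ in the chart $X_0$.

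\begin{lemma}\label{lem:charts}
If $n+a_1$ is odd, then $V'\cong V$.
\end{lemma}

\begin{proof}
Let $s$ be the section that equals $\infty$ outside $X_1$ and is given at $[y:1:w]\in X_1$ by $(\log|y|,w)$. This is the map $J_A$ for a constant loop $A$, so $s\simeq\infty$ by (F2).

The section $s$ equals $\infty$ wherever $z_0=0$, so we can also read it in the chart $X_0$. Since $[1:y:w]=[1/y:1:w/y]$, it is given there by
\[
f(y,w)=\bigl(-\log|y|,\ g(y,w)\,w/y\bigr),
\]
with value $\infty$ when $y=0$. Here $g\colon X_0\cap X_1\to U(n)$ is the transition function of $V$. The loop $\lambda\mapsto g(\lambda,0)$, $\lambda\in S^1$, is a clutching loop for $V|_\ell$, so it has degree $\pm a_1$.

For $0\leq\tau\leq1$ and $y\ne0$, put $y_\tau=y/|y|^\tau$ and
\[
f_\tau(y,w)=\bigl(-\log|y|,\ g(y_\tau,(1-\tau)w)\,w/y_\tau\bigr).
\]
This homotopy is proper: a bound on the first coordinate confines $y$ to a compact annulus, and a bound on the second then bounds $|w|$. So it extends by $\infty$ to a based homotopy on $X_0^+$. It starts at $f$. It ends, up to a reflection of the target, at $J_A$ for the loop
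\[
A(\lambda)=\lambda^{-1}g(\lambda,0).
\]
This loop has degree $-n\pm a_1$, which is odd. By (F2), $f\simeq\eta$. Thus $s_\eta\simeq s\simeq\infty$, and $V'\cong V$.
\end{proof}

\begin{thm}\label{thm:odd}
If $n$ or $a_1$ is odd, then $V$ is the only rank $n$ bundle on $X$ with Chern classes $\vec a$, up to isomorphism.
\end{thm}

\begin{proof}
If $n+a_1$ is odd, combine Proposition~\ref{prop:bound} and Lemma~\ref{lem:charts}. Otherwise $n$ and $a_1$ are both odd. Let $W$ have Chern classes $\vec a$. The Chern classes of a bundle determine those of its tensor product with $\mathcal O(1)$, so $V\otimes\mathcal O(1)$ and $W\otimes\mathcal O(1)$ have the same Chern classes. Their first Chern class $a_1+n$ is even, so they are isomorphic by the first case. Hence $V\cong W$.
\end{proof}

\section{Pulling back along the Hopf map}\label{sec:hopf}

In this section $n$ is even. As $BU(n)$ is simply connected, we may identify rank $n$ bundles on $S^{2n+3}$ with elements of $\pi_{2n+3}BU(n)$. Consider the fibration
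\[
S^{2n+1}\xrightarrow{\ \iota\ }BU(n)\longrightarrow BU(n+1),
\]
in which $\iota$ classifies the bundle with fiber $v^\perp\subset\C^{n+1}$ over $v$. Put
\[
\kappa=\iota_*(\eta^2)\in\pi_{2n+3}BU(n).
\]
Two lemmas lead to the remaining parts of Theorem~\ref{main}.

\begin{lemma}\label{lem:kernel}
The kernel of $\pi_{2n+3}BU(n)\to\pi_{2n+3}BU(n+1)$ has order two and is generated by $\kappa$.
\end{lemma}

\begin{proof}
By (F1) and the long exact sequence of the fibration, it is enough to show that $\pi_{2n+4}BU(n)\to\pi_{2n+4}BU(n+1)$ is onto. That is, we must show that every rank $n+1$ bundle $F$ on $S^{2n+4}$ has a nowhere-zero section.

All Chern classes of $F\oplus\triv$ vanish, so this bundle is trivial by Theorem~\ref{thm:stable}(a). Hence $F\cong u^\perp$ for some map $u$ from $S^{2n+4}$ to the unit sphere of $\C^{n+2}$. Since $n+2$ is even, the unit vector
\[
(-\bar u_2,\ \bar u_1,\ \ldots,\ -\bar u_{n+2},\ \bar u_{n+1})
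\]
is defined and is orthogonal to $u$. It is the required section.
\end{proof}

\begin{lemma}\label{lem:difference}
If $a_1$ is even, then $h^*V'=h^*V+\kappa$ in $\pi_{2n+3}BU(n)$.
\end{lemma}

\begin{proof}
Write points of $S^{2n+3}$ as $(z_0,z_1,w)$. Remove one point with $z_0=z_1=0$, and trivialize $h^*V$ over the remaining open ball $B$. The section $h^*s_\eta$ equals $\infty$ outside the open solid torus
\[
T=h^{-1}(X_0)=\{z_0\neq0\}\subset B.
\]
So it is given by a based map $\theta\colon S^{2n+3}=B^+\to S^{2n+1}$.

We claim that $\theta\simeq\eta^2$. Over $T$, the bundle $h^*V$ has a second trivialization, pulled back from $X_0$. In that trivialization the section is $\eta\circ q\circ h$. Thus
\[
\theta=g\cdot(\eta\circ q\circ h)\quad\text{on }T,
\]
where $g\colon T\to U(n)$ compares the two trivializations. Now $T$ deformation retracts onto the Hopf fiber $C=\{(z_0,0,0):|z_0|=1\}$. This circle bounds the disc
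\[
D=\{(z_0,z_1,0)\in S^{2n+3}: z_1\in\R,\ z_1\geq0\}\subset B,
\]
and $h$ induces a homeomorphism $D/C\cong\ell$. Along $C$, the first trivialization extends over $D$, while the second is pulled back from the point $h(C)$. So $g|_C$ is a clutching loop for $V|_\ell$, and its degree $\pm a_1$ is even. By (F2), $g$ is null-homotopic as a map to $SO(2n+1)$. Construction~\ref{const} and (F3) now give $\theta\simeq\eta\circ q\circ h\simeq\eta^2$.

Finally, deform $\theta$ so that it equals $\infty$ outside a closed ball in $B$. Outside that ball, the complement of the section is $h^*V$. Inside it, $h^*V$ is trivialized and the complement is the pullback of $v\mapsto v^\perp$ along $\theta$. Collapsing the boundary of the ball therefore factors the classifying map of $h^*V'=(h^*s_\eta)^\perp$ as
\[
S^{2n+3}\longrightarrow S^{2n+3}\vee S^{2n+3}\xrightarrow{\ (h^*V,\ \iota\circ\theta)\ }BU(n).
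\]
This composite is $h^*V+\kappa$.
\end{proof}

\begin{thm}\label{thm:even}
Let $n$ and $a_1$ be even. Then $V\not\cong V'$, and at most one of $V$ and $V'$ extends to $\CP^{n+2}$. One of them extends if and only if $(a_1,\ldots,a_n,0,0)$ satisfies $S_{n+2}$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:kernel} and~\ref{lem:difference}, $h^*V\neq h^*V'$. In particular $V\not\cong V'$. Since $\CP^{n+2}$ is the mapping cone of $h$, a bundle on $X$ extends to $\CP^{n+2}$ exactly when its pullback along $h$ is trivial. So $V$ and $V'$ do not both extend.

If one of them extends, add $\triv^2$ to the extension. The result has rank $n+2$ and Chern classes $(a_1,\ldots,a_n,0,0)$, so $S_{n+2}$ holds by Theorem~\ref{thm:stable}(b).

Conversely, assume $S_{n+2}$. Corollary~\ref{cor:existence}, with $n+1$ in place of $n$, gives a rank $n+1$ bundle on $\CP^{n+2}$ with Chern classes $(a_1,\ldots,a_n,0)$. By Theorem~\ref{thm:stable}(a), its restriction to $X$ is $V\oplus\triv$. Hence $h^*V\oplus\triv$ is trivial, and $h^*V\in\{0,\kappa\}$ by Lemma~\ref{lem:kernel}. If $h^*V=0$, then $V$ extends. If $h^*V=\kappa$, then $h^*V'=2\kappa=0$, and $V'$ extends.
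\end{proof}

Proposition~\ref{prop:bound} and Theorems~\ref{thm:odd} and~\ref{thm:even} prove parts (ii) and (iii) of Theorem~\ref{main}.

\appendix

\section{The Schwarzenberger conditions}\label{app}

For $(c_1,\ldots,c_m)\in\Z^m$, factor
\[
1+c_1x+\cdots+c_mx^m=\prod_{j=1}^m(1+\delta_jx),\qquad\delta_j\in\C.
\]
The tuple \emph{satisfies $S_m$} if $\sum_{j=1}^m\binom{\delta_j}{r}$ is an integer for each $r$ with $2\leq r\leq m$. The stable classification below is classical; for projective spaces see \cite[Theorem A]{Thomas}. We recall how it follows from basic $K$-theory \cite{Husemoller}.

\begin{thm}\label{thm:stable}
Let $m\geq1$.
\begin{enumerate}
\item[(a)] A rank $m$ bundle on $\CP^m$ or on $S^{2m}$ is determined up to isomorphism by its Chern classes.
\item[(b)] A tuple in $\Z^m$ is the list of Chern classes of a rank $m$ bundle on $\CP^m$ exactly when it satisfies $S_m$.
\end{enumerate}
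\end{thm}

\begin{proof}
On a connected finite complex of dimension $2m$, isomorphism classes of rank $m$ bundles correspond bijectively to $K$-theory classes of rank $m$. For $\CP^m$ and $S^{2m}$ the Chern character is injective. Given the rank, it determines and is determined by the Chern classes. This proves (a).

On $\CP^m$, the image of the Chern character has $\Z$-basis $1,u,\ldots,u^m$, where $u=e^t-1$. The character corresponding to rank $m$ and Chern classes $(c_1,\ldots,c_m)$ is
\[
\sum_{j=1}^me^{\delta_jt}=\sum_{j=1}^m(1+u)^{\delta_j}=m+c_1u+\sum_{r=2}^m\Biggl(\sum_{j=1}^m\binom{\delta_j}{r}\Biggr)u^r.
\]
It lies in the image exactly when $S_m$ holds. This proves (b).
\end{proof}

The following is part (i) of Theorem~\ref{main}.

\begin{cor}\label{cor:existence}
There is a rank $n$ bundle on $\CP^{n+1}$ with Chern classes $\vec a$ exactly when $(a_1,\ldots,a_n,0)$ satisfies $S_{n+1}$.
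\end{cor}

\begin{proof}
If $V$ is such a bundle, apply Theorem~\ref{thm:stable}(b) to $V\oplus\triv$. Conversely, if $S_{n+1}$ holds, there is a rank $n+1$ bundle $E$ on $\CP^{n+1}$ with Chern classes $(a_1,\ldots,a_n,0)$. The real rank of $E$ equals the dimension of the base, so the only obstruction to a nowhere-zero section is the Euler class $c_{n+1}(E)=0$. The orthogonal complement of such a section has Chern classes $\vec a$.
\end{proof}

\end{document}
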